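# Effective light dynamics in modulated photonic crystals: ground state bands, an exact Gauss law, and optimal errors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reduce Maxwell's equations in a slowly modulated three-dimensional photonic crystal to a lattice model with finitely many components per cell. The reduction applies to every finite isolated family of bands, including the ground state bands, whose Bloch projection is discontinuous at zero frequency. For these, two auxiliary longitudinal modes per cell are necessary and sufficient. The source-free condition becomes an exactly conserved lattice Gauss law. The error per unit time is $O(e^{-c/\lambda})$ for analytic modulations, $O(e^{-c\lambda^{-1/s}})$ for Gevrey modulations and $O(\lambda^m)$ for $C^m$ modulations. An explicit crystal shows that these rates are optimal, up to the value of $c$.

## 1. Previous results and what is new

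De Nittis and Lein [1, Theorems 3.1 and 5.1], adapting [2], considered material weights

$$
w(r,y)=\operatorname{diag}\big(\tau_\varepsilon(r)^{-2}\varepsilon(y),\ \tau_\mu(r)^{-2}\mu(y)\big),\qquad r=\lambda x,\quad y=x, \tag{1}
$$

with periodic $\varepsilon,\mu$ and scalar $\tau_\varepsilon,\tau_\mu\in C_b^\infty$. They obtained effective dynamics with error $O(\lambda^\infty(1+|t|))$ for an isolated band family that has a trivial Bloch bundle and contains no ground state band. Their subspace is source-free up to $O(\lambda^\infty)$. For real weights and symmetric families, it is invariant under complex conjugation to the same accuracy. The ground state bands were left open; see also [3, §3.2].

The closest other results I know are the following.

- **Maxwell's equations.** Ray optics with error $O(\lambda^2)$ is proved in [4] for an isolated simple band, including gyrotropic and bianisotropic media with scalar modulations. Wave packets under $O(\lambda^2)$ perturbations are treated in [5]. At low frequency, [6] gives operator estimates for the homogenization of exactly periodic media with constant permeability.
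- **Nontrivial bundles.** For Schrödinger-type and lattice operators, triviality of the Bloch bundle is removed in [7, 8, 9]. Under a local gap, the best almost invariance in these works is $O(\lambda^\infty)$.
- **Exponential estimates.** These are known in time-adiabatic theory [10] and for analytic Born–Oppenheimer and Klein–Gordon systems [11, 12].
- **Ground state bands.** The physics papers [13, 14] propose adding longitudinal modes to remove the zero-frequency singularity. They use this for symmetry analysis and fitted tight-binding models of periodic crystals.

Theorem A improves the main theorem of [1] in five respects.

1. It includes the ground state bands, uniformly down to zero frequency.
2. It gives the optimal error rate in each class $C^m$, Gevrey or analytic.
3. The source-free and reality conditions hold exactly.
4. It allows general positive matrices $w(\lambda x,x)$, only measurable in the fast variable.
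5. It makes no topological assumption.

Theorem B proves the optimality claims.

The idea of auxiliary longitudinal modes comes from [13, 14], and that of Parseval frames for nontrivial bundles from [15]. Section 5 combines the standard Riccati equation for invariant graphs with a frequency cutoff of the kind used in Nekhoroshev normal forms.

## 2. Setting and results

### The Maxwell operator

Let $\Gamma\subset\mathbb R^3$ be a lattice, $Y$ a fundamental parallelepiped, and $\mathbb B=\mathbb R^3/\Gamma^*$. Let $\mathcal W$ be the Banach algebra of bounded Borel $\Gamma$-periodic $6\times6$ matrix functions, with the supremum norm. We consider maps $w:\mathbb R^3\to\mathcal W$ with $w(r,y)$ Hermitian and

$$0<w_-\le w(r,y)\le w_+ .$$

We assume that $w$ lies in one of the following classes, and define $\eta$ accordingly.

| Class | Assumption | $\eta$ |
|---|---|---|
| $C^m$, $m\ge1$ | bounded continuous $r$-derivatives up to order $m$ | $\lambda^m$ |
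| $C^\infty$ | $w\in C^m$ for every $m$ | $O(\lambda^\infty)$ |
| $G^s$, $s\ge1$ | $\sup_r\lVert\partial_r^\alpha w\rVert\le C^{1+\lvert\alpha\rvert}\alpha!^s$ | $\exp(-c\lambda^{-1/s})$ for some $c>0$ |

The class $G^1$ is the analytic class. Throughout, $\lambda>0$ is sufficiently small, and constants are independent of $\lambda$ and of the time $t$.

Put $w_\lambda(x)=w(\lambda x,x)$. For $u=w_\lambda^{1/2}(\mathbf E,\mathbf H)\in L^2=L^2(\mathbb R^3;\mathbb C^6)$, Maxwell's equations read $i\partial_tu=Mu$, with the self-adjoint operator

$$
M=w_\lambda^{-1/2}\,\mathrm{Rot}\,w_\lambda^{-1/2},\qquad 
\mathrm{Rot}=\begin{pmatrix}0&i\nabla\times\\-i\nabla\times&0\end{pmatrix}.
$$

Let $Q$ be the orthogonal projection onto $\ker M=w_\lambda^{1/2}\,\overline{\nabla H^1(\mathbb R^3;\mathbb C^2)}$. The source-free condition is $\mathrm{Div}(w_\lambda^{1/2}u)=0$, where $\mathrm{Div}$ is the pair of divergences. It is equivalent to $Qu=0$.

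### Bands

Let $\mathfrak h=L^2(Y;\mathbb C^6)$. Let $M(r,k)$ be the operator on $\mathfrak h$ with frozen weight $w(r,\cdot)$ and $k$-quasiperiodic boundary conditions. For $k\ne0$, its nonzero spectrum consists of eigenvalues

$$\dots\le\omega_{-2}\le\omega_{-1}<0<\omega_1\le\omega_2\le\dots$$

At $k=0$ we put $\omega_{\pm1}=\omega_{\pm2}=0$ and number the nonzero eigenvalues from $\pm3$. The functions $\omega_n(r,k)$ are then continuous (Lemma 4).

A finite nonempty set $I\subset\mathbb Z\setminus\{0\}$ is **isolated** if

$$
\inf\{|\omega_n(r,k)-\omega_l(r,k)|:\ n\in I,\ l\notin I,\ (r,k)\in\mathbb R^3\times\mathbb B\}>0 .
$$

Such a set contains either all of $\pm1,\pm2$ (the **ground case**) or none of them (the **optical case**). Only the optical case is treated in [1].

Put $N=|I|$. Let $p(r,k)$ be the spectral projection of $M(r,k)$ for the *relevant set* $\{\omega_n(r,k):n\in I\}$, to which we add $0$ in the ground case. Thus $p$ has infinite rank in the ground case.

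### Symbols

Identify $L^2$ with $\ell^2(\Gamma;\mathfrak h)$ by $u_n=u(n+\cdot)|_Y$. For an operator-valued function $a(r,k)=\sum_{\gamma\in\Gamma}a_\gamma(r)e^{-ik\cdot\gamma}$, set

$$
(\operatorname{Op}(a)u)_n=\sum_\gamma a_\gamma(\lambda n)\,u_{n-\gamma},
$$

$$
\|a\|_\rho=\sum_\gamma e^{\rho|\gamma|}|a_\gamma|_\rho,\qquad
|f|_\rho=\sum_{|\alpha|\le m}\frac{\rho^{|\alpha|}}{\alpha!^s}\sup_r\|\partial^\alpha f(r)\| .
$$

Here $s=1$ in the class $C^m$, and $m=\infty$ in the class $G^s$. All derivatives that occur are required to be continuous. Clearly $\|\operatorname{Op}(a)\|\le\|a\|_0$.

A **symbol** is a $\lambda$-independent $a$ with $\|a\|_\rho<\infty$ for some $\rho>0$. A family $a_\lambda$, and the operator $A=\operatorname{Op}(a_\lambda)$, are **regular** if, as $\lambda\to0$,

$$\|a_\lambda\|_\rho=O(1)\ \text{ for some }\rho>0,\qquad \|a_\lambda-a^0\|_0=O(\lambda)$$

for a symbol $a^0$. We call $a^0$ the **principal symbol** and also write $A^0$ for it. In the class $C^\infty$ these conditions are required for every finite $m$. Regular operators have exponentially decaying matrix elements, uniformly in $\lambda$.

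In the classes $C^\infty$ and $G^s$, a regular family is **classical** if there are symbols $a^j$ with $\|a_\lambda-\sum_{j<J}\lambda^ja^j\|_0=O(\lambda^J)$ for all $J$.

### Results

**Theorem A.** Let $I$ be isolated. Put $\nu=N$ in the optical case and $\nu=N+2$ in the ground case. There is an integer $d\le128\nu$ such that, for small $\lambda$, there exist

- an orthogonal projection $\Pi$ on $L^2$,
- a regular partial isometry $V:\ell^2(\Gamma;\mathbb C^d)\to L^2$ with $\operatorname{ran}\Pi\subset\operatorname{ran}V\subset\operatorname{dom}M$,
- a regular operator $\mathsf D:\ell^2(\Gamma;\mathbb C^d)\to\ell^2(\Gamma;\mathbb C^2)$,

with the following properties.

**(i) Subspace.** $Q\Pi=0$. The projection $\Pi$ in the optical case, or $\Pi+Q$ in the ground case, is regular with principal symbol $p$.

**(ii) Dynamics.** The operator $h=V^*MV$ is regular and self-adjoint. We have $\|[M,\Pi]\|\le C\eta$ and, for all $t\in\mathbb R$,

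$$
\|e^{-itM}V-Ve^{-ith}\|\le C\eta|t|,\qquad
\big\|\big(e^{-itM}-Ve^{-ith}V^*\big)\Pi\big\|\le C\eta|t| .
$$

**(iii) Exact Gauss law.** For every $\psi\in\ell^2(\Gamma;\mathbb C^d)$,

$$\mathrm{Div}(w_\lambda^{1/2}V\psi)=\sum_{n\in\Gamma}(\mathsf D\psi)_n\,1_{n+Y}.$$

Moreover $\mathsf Dh=0$ and $\operatorname{ran}\Pi=V\ker\mathsf D$. In the optical case $\mathsf D=0$.

**(iv) Effective symbol.** The eigenvalues of $h^0(r,k)$ are $\omega_n(r,k)$, $n\in I$, together with $d-N$ zeros. In the classes $C^\infty$ and $G^s$, the operators $V,h,\mathsf D$ are classical.

**(v) Long waves.** In the ground case, if $0<\Omega<\inf\{|\omega_l(r,k)|:l\notin I,\ r,k\}$, then

$$\|(1-\Pi)\,1_{(0,\Omega]}(|M|)\|\le C_\Omega\,\eta .$$

**(vi) Reality.** If $w$ is real and $I=-I$, then $\Pi$, $V$, $\mathsf D$ and $e^{-ith}$ commute exactly with complex conjugation.

**(vii) Size.** The principal symbol $g$ of $VV^*$ is a projection of rank $\nu$, equal to $p$ in the optical case. If $g$ has a uniformly continuous orthonormal frame, then (i)–(v) hold with $d=\nu$ and $V^*V=1$. For real weights of the form (1) and $I=-I$, all of (i)–(vi) hold with $d=\nu$ and $V^*V=1$, without any further hypothesis.

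Part (v) shows that the model also covers waves as long as, or longer than, the modulation scale $1/\lambda$.

**Theorem B.**

**(a)** In the ground case, fix $r$. Let $g'(k)$, $k\in\mathbb B$, be a norm-continuous family of orthogonal projections whose range contains the eigenspaces of $\omega_n(r,k)$, $n\in I$, for every $k\ne0$. Then $\operatorname{rank}g'\ge N+2$.

**(b)** Put $\zeta(\lambda)=\lambda^m$ for the class $C^m$, and $\zeta(\lambda)=\exp(-\lambda^{-1/s})$ for the class $G^s$. In each of these classes there is a real weight of the form (1) for which $I=\{\pm1,\pm2\}$ is isolated and the following holds. There are $c_0,c_1>0$ such that, for all small $\lambda$ and every orthogonal projection $\Pi'$ with $\|\Pi'-\Pi\|\le c_0$,

$$
\|(1-\Pi')e^{-itM}\Pi'\|\ge c_0\qquad\text{at }t=c_1/\zeta(\lambda).
$$

In particular, $\|[M,\Pi']\|\ge c_0\zeta(\lambda)/c_1$ whenever $\Pi'$ preserves $\operatorname{dom}M$.

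## 3. A lattice calculus

We have $\operatorname{Op}(a)\operatorname{Op}(b)=\operatorname{Op}(a\#b)$ and $\operatorname{Op}(a)^*=\operatorname{Op}(a^\dagger)$, where

$$
(a\#b)_\gamma(r)=\sum_{\gamma'}a_{\gamma'}(r)\,b_{\gamma-\gamma'}(r-\lambda\gamma'),\qquad
(a^\dagger)_\gamma(r)=a_{-\gamma}(r-\lambda\gamma)^*. \tag{2}
$$

The norms $\|\cdot\|_\rho$ are complete and invariant under translation in $r$. By Leibniz's rule they are submultiplicative, both for $\#$ and for the pointwise product. By (2) and the mean value theorem, products and adjoints of regular operators are regular. Their principal symbols are the pointwise products and adjoints.

Since $\rho\mapsto\|a\|_\rho$ is convex,

$$
\|a\|_\rho\le\|a\|_0+\frac{\rho}{\rho_0}\|a\|_{\rho_0}\qquad(0\le\rho\le\rho_0). \tag{3}
$$

A regular family with principal symbol zero therefore satisfies $\|a_\lambda\|_\rho\le C(\lambda+\rho)$ for small $\rho$. Substituting it into a power series with positive radius of convergence gives a regular family.

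**Lemma 1.** A function $a$ on $\mathbb R^3\times\mathbb B$ is a symbol if and only if it has continuous derivatives satisfying

$$
\|\partial_r^\alpha\partial_k^\beta a\|\le C^{1+|\alpha|+|\beta|}\alpha!^s\beta!\qquad(|\alpha|\le m,\ \beta\in\mathbb N_0^3). \tag{4}
$$

Suppose that such an $a$ takes values in a unital Banach algebra and that $\|a^{-1}\|\le C'$ at some point. Then $a^{-1}$ satisfies (4) at that point, with a constant depending only on $C$ and $C'$.

*Proof.* The first statement is the usual equivalence between analyticity in $k$ and exponential decay of Fourier coefficients.

For the second, consider the Banach algebra of Taylor jets at the point, with norm $\sum\rho^{|\alpha|+|\beta|}\|\partial_r^\alpha\partial_k^\beta a\|/(\alpha!^s\beta!)$. For small $\rho=\rho(C,C')$, the jet of $a$ is within $1/(2C')$ of its constant term. A Neumann series bounds its inverse by $2C'$. ∎

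By Cauchy's formula, real powers of uniformly positive symbols are therefore symbols.

We will use the following fact [17, Theorem I.6.34]. For orthogonal projections with $\|P-P'\|<1$,

$$\|P-P'\|=\|(1-P)P'\|. \tag{5}$$

**Lemma 2.** Let $A$ be regular.

(a) If $A^0$ has a uniformly bounded inverse, then $A$ has a regular inverse.

(b) $\limsup_{\lambda\to0}\|A\|\le\sup_{r,k}\|A^0\|$.

(c) Every symbol $e$ with values in the orthogonal projections is the principal symbol of a regular orthogonal projection.

(d) Let $P$ be a regular orthogonal projection, and let $A^0$ be uniformly bounded below on $\operatorname{ran}P^0$. Then

$$A[P]:=AP\,(PA^*AP+1-P)^{-1}PA^*$$

is the orthogonal projection onto $A\operatorname{ran}P$. It is regular, and its principal symbol projects onto $A^0\operatorname{ran}P^0$. If $A^0\operatorname{ran}P^0=\operatorname{ran}P^0$, then

$$\|A[P]-P\|\le C\|(1-P)AP\|.$$

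*Proof.* (a) Multiply $A$ on either side by $\operatorname{Op}((A^0)^{-1})$ and use a Neumann series.

(b) For $c>\sup\|A^0\|$, the function $b=(c^2-A^{0*}A^0)^{1/2}$ is a symbol, and $c^2-A^*A=\operatorname{Op}(b)^*\operatorname{Op}(b)+O(\lambda)$.

(c) Let $B$ be the self-adjoint part of $\operatorname{Op}(2e-1)$. Then $B^2$ has principal symbol $1$. Take $\frac12(1+B(B^2)^{-1/2})$.

(d) The inverse is regular by (a), and the formula is the usual one for the projection onto a range. The last estimate follows from (5), because $\|A[P]-P\|=O(\lambda)$. ∎

Fix a real Schwartz function $\phi$ on $\mathbb R$ with $\hat\phi=1$ on $[-1,1]$. For $0<\kappa\le1$, put $L=\kappa/\lambda$ and $\phi_L(r)=\prod_{j=1}^3L\phi(Lr_j)$. Define a cutoff $S$ by

$$(Sa)_\gamma=1_{\{|\gamma|\le L\}}\ \phi_L*a_\gamma .$$

**Lemma 3.** (a) Let $b,c$ be regular families. For all sufficiently small $\rho\ge0$,

$$\|b\#Sa\#c-b^0(Sa)c^0\|_\rho\le C(\kappa+\lambda+\rho)\|a\|_\rho ,$$

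with $C$ independent of $\kappa,\lambda,\rho$ and $a$.

(b) For fixed $\rho>0$ and $L\ge1$, we have $\|a-Sa\|_0\le CL^{-m}\|a\|_\rho$ in the class $C^m$, and $\|a-Sa\|_0\le Ce^{-cL^{1/s}}\|a\|_\rho$ in the class $G^s$.

*Proof.* (a) The map $S$ is bounded in every $\|\cdot\|_\rho$, uniformly in $L$. By (3), replacing $b,c$ by $b^0,c^0$ costs at most $C(\lambda+\rho)\|a\|_\rho$. The terms of $b^0\#Sa\#c^0$ are

$$b^0_\gamma(r)\,(Sa)_{\gamma'}(r-\lambda\gamma)\,c^0_{\gamma''}(r-\lambda\gamma-\lambda\gamma'),\qquad|\lambda\gamma'|\le\kappa .$$

We remove the two shifts using

$$
|(Sa)_{\gamma'}(\cdot-\lambda\gamma)-(Sa)_{\gamma'}|_\rho\le C\kappa|\gamma|\,|a_{\gamma'}|_\rho,\qquad
\|c^0(\cdot-z)-c^0\|_\rho\le C(|z|+\rho).
$$

The first bound follows from $\|\phi_L(\cdot-z)-\phi_L\|_{L^1}\le CL|z|$, and the second from (3). Now sum, using that $\sum_\gamma(1+|\gamma|)e^{\rho|\gamma|}|b^0_\gamma|_\rho$ is bounded for small $\rho$.

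(b) The terms with $|\gamma|>L$ contribute at most $e^{-\rho L}\|a\|_\rho$. For the others, it suffices by telescoping to consider convolution in one coordinate.

Let $u=f-L\phi(L\cdot)*f$. Choose a Schwartz function $\chi$ with $\int\chi=1$ and $\operatorname{supp}\hat\chi\subset(-1,1)$, and put $\psi(z)=1_{\{z>0\}}-\int_{-\infty}^z\chi$. Then $\psi\in L^1$, $\psi'=\delta_0-\chi$ and $\chi*\phi=\chi$. Hence $u^{(j)}=\psi(L\cdot)*u^{(j+1)}$ for $j<m$, and so, for $n\le m$,

$$\|u\|_\infty\le C(C/L)^n\|f^{(n)}\|_\infty\le C\Big(\frac C{\rho L}\Big)^n n!^s\,|f|_\rho .$$

Take $n=m$ in the class $C^m$, and $n=\lfloor(\rho L/(eC))^{1/s}\rfloor$ in the class $G^s$. ∎

## 4. The resolvent and the band projection

The domain of $M(r,k)$ depends on $r$, so we work with

$$T=(1+iM)^{-1}.$$

Let $\omega_n^{\rm vac}(k)$ denote the bands for $w=1$. They are the numbers $\pm|\xi|$, $\xi\in k+\Gamma^*$, each counted twice.

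**Lemma 4.** The operator $T$ is regular, with $T^0=(1+iM(r,k))^{-1}$. The bands are continuous and satisfy

$$w_+^{-1}|\omega^{\rm vac}_n(k)|\le|\omega_n(r,k)|\le w_-^{-1}|\omega_n^{\rm vac}(k)| . \tag{6}$$

If $I$ is isolated, then $p$ is a symbol.

*Proof.* Multiplication by $w_\lambda$ is the quantization of multiplication by $w(r+\lambda y,y)$ on $\mathfrak h$. It is therefore regular. The same holds for $w_\lambda^{1/2}$, by Lemma 1 applied in $\mathcal W$.

The operator $R=(w_++i\,\mathrm{Rot})^{-1}$ is periodic. Its fibres are real analytic in $k$, because $e^{-ik\cdot y}\mathrm{Rot}(k)e^{ik\cdot y}$ equals $\mathrm{Rot}(0)$ plus a bounded term linear in $k$. So $R$ is regular. Now

$$T=w_\lambda^{1/2}\big(1-R(w_+-w_\lambda)\big)^{-1}R\,w_\lambda^{1/2},$$

and the principal symbol of $R(w_+-w_\lambda)$ has norm at most $1-w_-/w_+<1$. Lemma 2(a) gives the first claim.

On $\mathcal J_k=\operatorname{ran}\mathrm{Rot}(k)$, the inverse $\mathrm{Rot}(k)^{-1}$ is compact. Also $(\ker M(r,k))^\perp=w^{-1/2}\mathcal J_k$. At $w^{-1/2}z$, the Rayleigh quotient of the inverse of $M(r,k)$ on this space is

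$$
\frac{\langle z,\mathrm{Rot}(k)^{-1}z\rangle}{\langle z,w^{-1}z\rangle},\qquad z\in\mathcal J_k. \tag{7}
$$

The min–max principle gives (6).

By (6), each band is bounded. The bands with $|n|\le2$ tend to zero as $k\to0$ and are locally bounded away from zero elsewhere. The other bands are uniformly bounded away from zero. Together with norm continuity of $T^0$, this gives continuity of the bands.

The relevant set is thus bounded and uniformly separated from the rest of the spectrum. Its image under $\omega\mapsto(1+i\omega)^{-1}$ has at most $N+1$ points and is uniformly separated from the rest of the spectrum of the normal operator $T^0$.

At each $(r,k)$, enclose this image by a contour $\mathcal C$ of uniformly bounded length, on which the resolvent of $T^0$ is uniformly bounded. The formula $p=\frac1{2\pi i}\oint_{\mathcal C}(z-T^0)^{-1}dz$ holds near that point. Lemma 1 gives (4) for $p$, with a uniform constant. ∎

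## 5. The almost invariant subspace

We write $\bar P=1-P$ for any projection $P$.

**Proposition 5.** There is a regular orthogonal projection $P_1$ with principal symbol $p$ and $\|[T,P_1]\|\le C\eta$.

*Proof.* Let $P_0$ be a regular orthogonal projection with principal symbol $p$. Put

$$T_{11}=P_0TP_0,\quad T_{12}=P_0T\bar P_0,\quad T_{21}=\bar P_0TP_0,\quad T_{22}=\bar P_0T\bar P_0 .$$

We use the same letters for the regular families representing these operators. The principal symbols of $T_{12}$ and $T_{21}$ vanish. Define

$$
\begin{aligned}
\mathcal L_\lambda a&=T_{22}\#a\#P_0-\bar P_0\#a\#T_{11}+a-\bar P_0\#a\#P_0,\\
\mathcal L_0a&=\bar p\,(T^0a-aT^0)\,p+a-\bar p\,a\,p .
\end{aligned}
$$

*Step 1: inverting $\mathcal L_0$.* At each $(r,k)$, the map $\mathcal L_0$ on $\mathcal B(\mathfrak h)$ has the uniformly bounded inverse

$$
b\mapsto b-\bar pbp+\frac1{2\pi i}\oint_{\mathcal C}(T^0-z)^{-1}\,\bar pbp\,(z-T^0)^{-1}dz .
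$$

By Lemma 1, applied in the algebra $\mathcal B(\mathcal B(\mathfrak h))$, this inverse is a symbol. Hence $\|\mathcal L_0^{-1}b\|_\rho\le C\|b\|_\rho$, uniformly for small $\rho\ge0$.

*Step 2: a truncated Riccati equation.* Consider

$$\Phi(a)=\mathcal L_0^{-1}\big(-T_{21}+a\#T_{12}\#a-(\mathcal L_\lambda-\mathcal L_0)Sa\big).$$

By (3), $\|\Phi(0)\|_\rho\le C(\lambda+\rho)$. By (3) and Lemma 3(a), the Lipschitz constant of $\Phi$ on the unit ball of $\|\cdot\|_\rho$ is at most $C(\kappa+\lambda+\rho)$.

Fix $\kappa,\rho>0$ small. For small $\lambda$, the iterates $\Phi^j(0)$ converge to a fixed point $a$ with $\|a\|_\rho\le1$. The same estimates at $\rho=0$ give $\|a\|_0=O(\lambda)$. So $a$ is regular with principal symbol zero.

In the class $C^\infty$ we take $\kappa=\sqrt\lambda$ instead. The argument then applies for every $m$, with $\rho$ and the range of $\lambda$ depending on $m$. The iterates, and hence $a$, do not depend on $m$.

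The fixed point equation can be written

$$\mathcal L_\lambda a+T_{21}-a\#T_{12}\#a=(\mathcal L_\lambda-\mathcal L_0)(a-Sa). \tag{8}$$

By Lemma 3(b), the right side is $O(\eta)$ in $\|\cdot\|_0$.

*Step 3: the graph.* Put $X=\bar P_0\operatorname{Op}(a)P_0$. Quantize (8), and multiply by $\bar P_0$ on the left and by $P_0$ on the right. This gives

$$(\bar P_0-X)\,T\,(P_0+X)=T_{21}+T_{22}X-XT_{11}-XT_{12}X=O(\eta).$$

Let $P_1=(1+X)[P_0]$. It has principal symbol $p$ and the same range as the idempotent $P_0+X$. Therefore

$$\bar P_1TP_1=\bar P_1(\bar P_0-X)T(P_0+X)P_1=O(\eta).$$

Finally, $U=2T-1$ is unitary, and $UP_1U^*$ has principal symbol $p$. By (5),

$$2\|[T,P_1]\|=\|UP_1U^*-P_1\|=\|\bar P_1UP_1\|=O(\eta).\qquad∎$$

We next make the constraints exact and return to the unbounded operator $M$.

**Proposition 6.** There is a regular orthogonal projection $P$ with principal symbol $p$ such that:

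- $\operatorname{ran}P\subset\operatorname{dom}M$, and $MP$ is regular with principal symbol $M(r,k)p$;
- $\|\bar PMP\|+\|[T,P]\|\le C\eta$;
- $PQ=0$ in the optical case, and $PQ=Q$ in the ground case.

*Proof.* The range of $1-T=iMT$ is orthogonal to $\ker M$. By (6), $1-T^0$ is uniformly invertible on $\operatorname{ran}p$ in the optical case, and on $\operatorname{ran}\bar p$ in the ground case. Set

$$P_2=(1-T)[P_1]\quad\text{(optical)},\qquad P_2=1-(1-T)[\bar P_1]\quad\text{(ground)}.$$

Then $P_2Q=0$ or $P_2Q=Q$, respectively. By Lemma 2(d) and Proposition 5, $P_2$ has principal symbol $p$ and $P_2-P_1=O(\eta)$.

The relevant set is bounded, so $T^0$ is uniformly invertible on $\operatorname{ran}p$. Put $P=T[P_2]$. Again $P^0=p$ and $P-P_2=O(\eta)$, so $[T,P]=O(\eta)$. The relation with $Q$ persists, because $T$ is the identity on $\ker M$ and preserves its orthogonal complement.

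By definition, $P=TP_2B$ with $B$ regular. Hence $\operatorname{ran}P\subset\operatorname{dom}M$, and

$$iMP=(1-T)P_2B=P_2B-P$$

is regular. Since $T^0pB^0=p$, its principal symbol is $iM(r,k)p$. Finally, $i\bar PMP=\bar PP_2B=O(\eta)$. ∎

## 6. The lattice model

In the ground case, $\operatorname{ran}P$ contains all longitudinal fields. Removing all of them would make the symbol discontinuous at $k=0$. We remove only those whose potentials have mean zero on every cell.

### Cell charges

Let

$$\mathcal V=\Big\{\varphi\in H^1(\mathbb R^3;\mathbb C^2):\ \int_{n+Y}\varphi=0\ \text{ for all }n\in\Gamma\Big\}.$$

By Poincaré's inequality on each cell, $\nabla\mathcal V$ is closed in $L^2$. Let $F$ be the orthogonal projection onto $w_\lambda^{1/2}\nabla\mathcal V$. Then $F\le Q$.

Fix a real $\theta\in C_c^\infty(\operatorname{int}Y)$ with $\int\theta=1$. Define a regular operator $D:L^2\to\ell^2(\Gamma;\mathbb C^2)$ by

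$$(Du)_n=-\int\nabla\theta(x-n)\cdot(w_\lambda^{1/2}u)(x)\,dx ,$$

where the dot product is taken separately with the electric and magnetic components. It vanishes on source-free fields.

Let $\mathcal V_k\subset H^1(Y;\mathbb C^2)$ be the space of $k$-quasiperiodic functions with mean zero on $Y$.

**Lemma 7.** The projection $F$ is regular, and $F^0(r,k)$ projects onto $w(r,\cdot)^{1/2}\nabla\mathcal V_k$. If $Fu=0$, then

$$\mathrm{Div}(w_\lambda^{1/2}u)=\sum_n(Du)_n1_{n+Y}. \tag{9}$$

*Proof.* Under the Floquet transform, the orthogonal projection $F_{\rm per}$ onto $\nabla\mathcal V$ has as fibres the projections $f(k)$ onto $\nabla\mathcal V_k$. We show that $f$ is real analytic near every $k_0$, including $k_0=0$. The map

$$\Lambda_k\varphi=e^{i(k-k_0)\cdot y}\varphi-\theta\int_Ye^{i(k-k_0)\cdot y}\varphi\,dy$$

sends $\mathcal V_{k_0}$ to $\mathcal V_k$. It differs from the inclusion into $H^1(Y;\mathbb C^2)$ by $O(|k-k_0|)$. The same holds with $k$ and $k_0$ exchanged, so both compositions are close to the identity and $\Lambda_k$ is bijective for $k$ near $k_0$.

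The operator $A_k=\nabla\Lambda_k$ is analytic in $k$ and, by Poincaré's inequality, bounded below. Thus $f(k)=A_k(A_k^*A_k)^{-1}A_k^*$ is real analytic. It follows that $F_{\rm per}=\operatorname{Op}(f)$ is regular. Now apply Lemma 2(d) to $F=w_\lambda^{1/2}[F_{\rm per}]$.

For a test function $\varphi$, the function $\varphi-\sum_n\theta(\cdot-n)\int_{n+Y}\varphi$ belongs to $\mathcal V$. If $Fu=0$, its gradient is orthogonal to $w_\lambda^{1/2}u$. This is (9). ∎

Define

$$
\Pi=G=P\quad\text{(optical)},\qquad\qquad \Pi=P-Q,\quad G=P-F\quad\text{(ground)}.
$$

These are orthogonal projections, since $F\le Q\le P$ in the ground case. In both cases $G$ is regular, commutes with $Q$, and satisfies $G(1-Q)=\Pi$.

The symbol $g=G^0$ has rank $\nu$. This is clear in the optical case. In the ground case with $k\ne0$, the map $w^{1/2}\nabla$ is a bijection from the $k$-quasiperiodic $H^1$ potentials onto $\ker M(r,k)$. Among these potentials $\mathcal V_k$ has codimension two. Hence $g=p-F^0$ has rank $N+2$. By continuity this also holds at $k=0$.

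### Frames

Let $\mathsf C$ be complex conjugation and put $\tilde a(r,k)=\mathsf Ca(r,-k)\mathsf C$. Call $a$ **real** if $\tilde a=a$. Then $\operatorname{Op}(a)$ commutes with $\mathsf C$.

**Lemma 8.** There are $d\le128\nu$ and a symbol $v(r,k):\mathbb C^d\to\mathfrak h$ with $vv^*=g$. If $g$ is real, $v$ can be chosen real. If $g$ has a uniformly continuous orthonormal frame, one can take $d=\nu$, with $v$ real if the frame is real.

*Proof.* We first construct a uniformly continuous $v_0$ with $v_0v_0^*=g$. If an orthonormal frame is given, take it as $v_0$.

Otherwise, choose a fine grid $\{z_j\}$ in $\mathbb R^3\times\mathbb B$, with an even number of points along each circle. Choose uniformly Lipschitz real functions $\chi_j$ with $\sum\chi_j^2=1$, each supported less than one mesh from $z_j$ in every coordinate. Since $g$ is Lipschitz, we may assume $\|g-g(z_j)\|\le\frac12$ on $\operatorname{supp}\chi_j$.

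Let $\iota_j:\mathbb C^\nu\to\operatorname{ran}g(z_j)$ be unitary. Then $v_j=g\iota_j(\iota_j^*g\iota_j)^{-1/2}$ is an orthonormal frame of $g$ on $\operatorname{supp}\chi_j$, with a uniform Lipschitz bound. Within each of the $2^6$ parity classes of grid points, the supports are disjoint. Sum $\chi_jv_j$ over each class and place the 64 sums side by side. The result satisfies $v_0v_0^*=g$. If $g$ is real, replace $v_0$ by $\big(\frac12(v_0+\tilde v_0),\frac1{2i}(v_0-\tilde v_0)\big)$.

Now convolve $v_0$ in $(r,k)$ with a narrow Gaussian. This gives an analytic symbol $v'$ with $\sup\|v'-v_0\|\le\frac14$. Set

$$v=(gv'v'^*g+1-g)^{-1/2}gv' .$$

This is a symbol by Lemma 1, and $vv^*=g$. These last two steps preserve reality. ∎

### Proof of Theorem A

Let $V_1=G\operatorname{Op}(v)$, and put

$$V=(V_1V_1^*+1-G)^{-1/2}V_1,\qquad h=V^*MV,\qquad\mathsf D=DV .$$

The operator in parentheses has principal symbol $1$ and commutes with $G$. So $V$ is regular, $V^0=v$ and $VV^*=G$.

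**(i)** This follows from Proposition 6.

**(ii)** Since $V=PV$, the operator $h=V^*(MP)V$ is regular, and it is self-adjoint. Since $QM=0$ and $FM=0$,

$$MV-Vh=(1-G)MV=\bar PMPV=O(\eta),\qquad\bar\Pi M\Pi=\bar PMP=O(\eta).$$

The second identity and its adjoint bound $[M,\Pi]$. The first, inserted in

$$e^{-itM}V-Ve^{-ith}=-i\int_0^te^{-i(t-t')M}(MV-Vh)e^{-it'h}\,dt',$$

gives the first dynamical estimate. Multiplying on the right by $V^*\Pi$ gives the second.

**(iii)** We have $FV=0$, so the divergence formula is (9). Hence $V\ker\mathsf D=\operatorname{ran}G\cap\ker Q=\operatorname{ran}\Pi$. Also $QVh=QGMV=GQMV=0$. So the range of $Vh$ is source-free, and $\mathsf Dh=0$.

**(iv)** The matrix $h^0=v^*M(r,k)v$ is unitarily equivalent to $M(r,k)|_{\operatorname{ran}g}\oplus0$. This gives its eigenvalues for $k\neq0$, and for $k=0$ by continuity.

In the classes $C^\infty$ and $G^s$, Taylor's formula shows that $w_\lambda$ and $w_\lambda^{1/2}$ are classical. By (2), it also shows that products and adjoints preserve this property. So do power series in a classical family with principal symbol zero. It remains to check the fixed point $a$ of Proposition 5.

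The formal equation $\mathcal L_\lambda a+T_{21}-a\#T_{12}\#a=0$ has a solution $\sum_{j\ge1}\lambda^ja^j$, because at order $j$ it expresses $\mathcal L_0a^j$ in terms of the preceding symbols. By Lemma 3(b), $\|a^j-Sa^j\|_0=O(\lambda^\infty)$. The partial sum $a^{[J]}=\sum_{j<J}\lambda^ja^j$ therefore satisfies $\|\Phi(a^{[J]})-a^{[J]}\|_0=O(\lambda^J)$. Since $\Phi$ is a contraction, $\|a-a^{[J]}\|_0=O(\lambda^J)$.

**(v)** Let $Z=1_{[-\Omega,\Omega]}(M)$, and let $\Omega'>\Omega$ be the infimum in the statement. From $Z=TZ(1+iM)Z$ we get

$$\bar PZ=(\bar PT\bar P)\,(\bar PZ)\,(1+iM)Z+O(\eta).$$

By Lemma 2(b), $\|\bar PT\bar P\|\le(1+\Omega'^2)^{-1/2}+o(1)$, whereas $\|(1+iM)Z\|\le(1+\Omega^2)^{1/2}$. The product of these bounds stays below a constant less than $1$, so $\bar PZ=O(\eta)$. Finally, $\bar\Pi(Z-Q)=\bar PZ$.

**(vi)** If $w$ is real, the families representing $w_\lambda$, $R$ and $T$ are real, and $\omega_{-n}(r,-k)=-\omega_n(r,k)$. If also $I=-I$, then $p$ is real. The symbols of $F_{\rm per}$ and $D$ are real too. Every operation used above preserves reality: products, adjoints, inverses, real power series, $S$ and $\mathcal L_0^{-1}$. So $P$, $G$, $V$ and $\mathsf D$ commute with $\mathsf C$. The same is true of $Q$ and $iM$, hence of $\Pi$ and $ih$.

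**(vii)** If $d=\nu$, then $V^*V$ is a projection with principal symbol $1$, so $V^*V=1$.

For weights (1), $M(r,k)$ is $\tau_\varepsilon(r)\tau_\mu(r)$ times an $r$-independent operator, and the space $w^{1/2}\nabla\mathcal V_k$ is independent of $r$. Thus $g=g(k)$. In the real symmetric case we apply [16, Theorem 3.3]: a smooth finite-rank family of orthogonal projections on a torus of dimension at most three, with $g(-k)=\mathsf Cg(k)\mathsf C$, has a smooth periodic orthonormal frame satisfying $v_j(-k)=\mathsf Cv_j(k)$. Lemma 8 then gives a real $v$ with $d=\nu$. ∎

## 7. Optimality

### Proof of Theorem B(a)

For small $k$, define $Z_k:\mathbb C^6\to\operatorname{ran}g(r,k)$ by $Z_kz=g(r,k)w^{1/2}e^{ik\cdot y}z$.

The map $Z_0$ is injective. Indeed, $w^{1/2}z\in\ker M(r,0)\subset\operatorname{ran}p$. So $Z_0z=0$ implies $z\in\nabla\mathcal V_0$, and a constant gradient of a periodic function vanishes.

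For small $k\ne0$, the function $e^{ik\cdot y}$ has nonzero mean. Hence the $k$-quasiperiodic potentials are $\mathcal V_k+e^{ik\cdot y}\mathbb C^2$. The sum of the eigenspaces indexed by $I$ is therefore the orthogonal complement of $Z_k(k\otimes\mathbb C^2)$ in $\operatorname{ran}g(r,k)$.

Let $k\to0$ along two linearly independent directions. The two limiting spaces $Z_0(k\otimes\mathbb C^2)$ intersect trivially, so their orthogonal complements span $\operatorname{ran}g(r,0)$. Both complements lie in $\operatorname{ran}g'(0)$. Thus $\operatorname{rank}g'\ge N+2$. ∎

### A crystal with a local gap and overlapping bands

Let $\Gamma=\mathbb Z^3$ and $Y=[-\frac12,\frac12)^3$. Let $\sigma_j$ be the reflection of the $j$-th coordinate, and put $\Sigma_j=\operatorname{diag}(\sigma_j,-\sigma_j)$. For small $\delta>0$, define a real diagonal weight $w_0$ by

$$w_0(y)^{-1}=1-\delta B(y),\qquad B(y)=2\sum_{j=1}^3\cos(2\pi y_j)\,\Sigma_j .$$

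Let $M_0$ be its Maxwell operator.

On plane waves $e^{i\xi\cdot x}$, the operator $\mathrm{Rot}$ acts by the matrix $A(\xi)(\mathbf E,\mathbf H)=(-\xi\times\mathbf H,\xi\times\mathbf E)$. One checks that $A(\sigma_j\xi)\Sigma_j=\Sigma_jA(\xi)$. Thus $\Sigma_j$ maps the two-dimensional polarization space $\mathcal P(\xi)=\ker(A(\xi)-|\xi|)$ unitarily onto $\mathcal P(\sigma_j\xi)$. The mirrors $u\mapsto\Sigma_ju(\sigma_j\cdot)$ commute with $M_0$.

**Lemma 9.** For small $\delta>0$:

(a) The set $I=\{\pm1,\pm2\}$ is isolated for $w_0$.

(b) There are Bloch waves $\psi_1,\psi_2$, normalized in $\mathfrak h$, with the same frequency $\Omega>0$ and with quasimomenta $\xi_1,\xi_2$, such that $\psi_1$ belongs to the bands $\{1,2\}$ and $\psi_2$ to the bands $\{3,4\}$. With $q=\xi_2-\xi_1$, they satisfy

$$2q\notin2\pi\mathbb Z^3,\qquad\beta:=\langle\psi_2,e^{iq\cdot y}\psi_1\rangle_{\mathfrak h}\ne0 .$$

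*Proof.* (a) By continuity, reality and (6), it suffices to prove $\omega_2(k)<\omega_3(k)$ for all $k$. Suppose this fails along a sequence $(\delta,k)$ with $\delta\to0$. By the mirror symmetries we may take $k\in[0,\pi]^3$. Pass to a subsequence with

$$k\to k_*,\qquad(\pi-k_j)/\delta\to a_j\in[0,\infty].$$

By (6), $k_*\ne0$. Put $J=\{j:a_j<\infty\}$.

Let $\hat B$ be the compression of $B$ to $\mathcal J_k$, and let $K=\mathrm{Rot}(k)^{-1}$ on $\mathcal J_k$. By (7), the numbers $1/\omega_n$ are the eigenvalues of

$$(1-\delta\hat B)^{-1/2}K(1-\delta\hat B)^{-1/2}=K+\tfrac\delta2(\hat BK+K\hat B)+O(\delta^2). \tag{10}$$

For $E\subset J$, put $\xi_E=k-2\pi\sum_{j\in E}\mathbf e_j$. Then

$$|\xi_E|^2=|k|^2+4\pi\sum_{j\in E}(\pi-k_j).$$

For all other $\xi\in k+2\pi\mathbb Z^3$, the ratio $(|\xi|^2-|k|^2)/\delta$ tends to infinity uniformly. So the top $2^{|J|+1}$ eigenvalues of $K$ are separated from the rest of its spectrum by a distance $\Delta$ with $\delta/\Delta\to0$.

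Let $\mathcal Q$ be their spectral projection. The off-diagonal part of (10) is $O(\delta)$, so it lies between $\pm\big(C\delta^2\Delta^{-1}\mathcal Q+\frac12\Delta(1-\mathcal Q)\big)$. By min–max, the top $2^{|J|+1}$ eigenvalues of (10) remain separated from the others. They agree, up to $o(\delta)$, with the eigenvalues of its compression to $\operatorname{ran}\mathcal Q$.

Fix an orthonormal basis $z_1,z_2$ of $\mathcal P(k_*)$. Choose orthonormal bases of $\mathcal P(\xi_E)$ that converge to $\big(\prod_{j\in E}\Sigma_j\big)z_1$ and $\big(\prod_{j\in E}\Sigma_j\big)z_2$. The operator $B$ couples $E$ to $E'$ only when these sets differ in exactly one element. Since the $\Sigma_j$ are commuting involutions, each such $2\times2$ block tends to the identity. On $\mathbb C^2\otimes(\mathbb C^2)^{\otimes J}$, the compression is therefore

$$
\frac1{|k|}+\frac\delta{|k_*|}\ 1_{\mathbb C^2}\otimes\sum_{j\in J}\begin{pmatrix}0&1\\1&-2\pi a_j/|k_*|^2\end{pmatrix}_{\!j}+o(\delta),
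$$

where the $j$-th matrix acts on the $j$-th factor.

Each of these matrices has two distinct eigenvalues. The top eigenvalue of their sum is thus simple, and it has multiplicity exactly two after tensoring with $1_{\mathbb C^2}$. Hence $1/\omega_2>1/\omega_3$ far along the sequence. If $J=\emptyset$, this already follows from the separation above. This contradiction proves (a).

(b) Put $\Omega_0=6\pi/5$, $\xi_2=(\Omega_0,0,0)$ and $\xi_1=\varrho(1,1,0)/\sqrt2$, with $\varrho$ near $\Omega_0$. At $\delta=0$,

$$\omega_1(\xi_1)=\omega_2(\xi_1)=\varrho<\omega_3(\xi_1),\qquad
\omega_2(\xi_2)<\omega_3(\xi_2)=\omega_4(\xi_2)=\Omega_0<\omega_5(\xi_2).$$

Restrict to fields that are odd under the third mirror. There both eigenvalues are simple, with eigenvectors

$$2^{-1/2}e^{i\xi_l\cdot y}\big(\mathbf e_3,\ |\xi_l|^{-1}\xi_l\times\mathbf e_3\big),\qquad l=1,2 .$$

These simple eigenvalues and their eigenvectors persist continuously in $(\varrho,\delta)$. By the intermediate value theorem, the two eigenvalues coincide at some $\varrho=\varrho(\delta)\to\Omega_0$. As $\delta\to0$, we have $|\beta|\to\frac12(1+2^{-1/2})$ and $q\to\Omega_0(1-2^{-1/2},-2^{-1/2},0)$. This proves (b). ∎

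### Proof of Theorem B(b)

Fix $\delta$ as in Lemma 9.

*Step 1: the modulation.* Let $(\lambda_j)_{j\ge1}$ enumerate the rationals in $(0,1)$. Put $b_j(z)=\exp(-(z-4^j)^2/j^2)$ and

$$
f(z)=\epsilon\sum_{j\ge1}\zeta(\lambda_j)\,b_j(z)\cos\frac{z-4^j}{\lambda_j},\qquad w(r,y)=\big(1+f(q\cdot r)\big)\,w_0(y).
$$

For real $z$, at most one $j$ satisfies $|z-4^j|<4^j/2$. So $\sum_j|b_j|$ is bounded on $\mathbb R$, and hence on the strip $|\operatorname{Im}z|\le1$. Cauchy's formula gives $\sum_j|b_j^{(n)}(z)|\le Cn!$ on $\mathbb R$.

In the class $C^m$, we have $\zeta(\lambda_j)\lambda_j^{-n}\le1$ for $n\le m$. In the class $G^s$, we have $\zeta(\lambda_j)\lambda_j^{-n}\le s^{sn}n!^s$ for all $n$. By Leibniz's rule, $w$ belongs to the required class.

Fix $\epsilon>0$ so that $|f|\le\frac12$. Then $w$ is real and of the form (1). The set $I$ is isolated, and $p=p(k)$ is the projection of the crystal $w_0$.

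*Step 2: resonant wave packets.* Fix a small $\lambda$. Write $\zeta=\zeta(\lambda)$, which is $O(\lambda)$, and $f_\lambda(x)=f(\lambda q\cdot x)$. Choose $j\to\infty$ along a subsequence with $\lambda_j\to\lambda$. Choose $n_j\in\mathbb Z^3$ such that $\lambda q\cdot n_j-4^j$ is bounded. Along a further subsequence, for some $\vartheta$,

$$f_\lambda(x+n_j)\to\epsilon\zeta\cos(q\cdot x+\vartheta)\quad\text{locally uniformly in }x. \tag{11}$$

Take a real $\chi\in C_c^\infty(\mathbb R^3)$ with $\|\chi\|_2=1$. For $l=1,2$ and large $\ell$, define

$$\varphi_l(x+n_j)=\ell^{-3/2}\chi(x/\ell)\psi_l(x),\qquad u_l=(1+f_\lambda)^{1/2}\varphi_l .$$

As $\ell\to\infty$, uniformly in $j$,

$$\|\varphi_l\|\to1,\qquad(M_0-\Omega)\varphi_l\to0,\qquad(1-\operatorname{Op}(p))\varphi_1\to0,\qquad\operatorname{Op}(p)\varphi_2\to0 .$$

The second limit follows from the product rule for $\mathrm{Rot}$. The last two hold because the Floquet transform of $\varphi_l$ concentrates at $\xi_l$ and $p$ is continuous.

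Since $M=(1+f_\lambda)^{-1/2}M_0(1+f_\lambda)^{-1/2}$,

$$(M-\Omega)u_l=(1+f_\lambda)^{-1/2}\big((M_0-\Omega)\varphi_l-\Omega f_\lambda\varphi_l\big).$$

Let $j\to\infty$ and then $\ell\to\infty$. By (11) and Lemma 9(b),

$$\langle\varphi_2,f_\lambda\varphi_1\rangle\to\tfrac12\epsilon\zeta e^{i\vartheta}\beta .$$

The other exponential in the cosine averages to zero, because $2q\notin2\pi\mathbb Z^3$.

We can therefore fix $\ell$ large, and then $j$ large, both depending on $\lambda$, so that the errors in the four limits above are at most $\zeta$ and

$$\|u_l-\varphi_l\|+\|(M-\Omega)u_l\|\le C\zeta,\qquad|\langle u_2,(M-\Omega)u_1\rangle|\ge c\zeta . \tag{12}$$

Here $c,C>0$ do not depend on $\lambda$.

Since $QM=0$, (12) gives $\|Qu_l\|\le C\zeta/\Omega$. Theorem A(i) gives $\Pi=\operatorname{Op}(p)-Q+O(\lambda)$. Hence

$$\|u_l\|=1+O(\lambda),\qquad\|(1-\Pi)u_1\|+\|\Pi u_2\|=O(\lambda). \tag{13}$$

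*Step 3: leakage.* Let $\alpha(t)=\langle u_2,e^{-it(M-\Omega)}u_1\rangle$. By (12) and (13),

$$\alpha(0)=O(\lambda),\qquad|\alpha'(0)|\ge c\zeta,\qquad|\alpha''(t)|\le\|(M-\Omega)u_2\|\,\|(M-\Omega)u_1\|\le C^2\zeta^2 .$$

Take $c_1=c/C^2$. At $t=c_1/\zeta$, Taylor's formula gives $|\alpha(t)|\ge c^2/(2C^2)-O(\lambda)$. By (13), for small $\lambda$,

$$\|(1-\Pi)e^{-itM}\Pi\|\ge\frac{c^2}{4C^2}=:3c_0 .$$

Replacing $\Pi$ by $\Pi'$ changes the left side by at most $2c_0$. The commutator bound follows from Duhamel's formula. ∎
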